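\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem*{theomain}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\A{\mathbb A}
\def\E{\mathbb E}
\def\LL{\mathcal L}
\def\MM{\mathcal M}
\def\NN{\mathcal N}
\def\M{\operatorname{Mult}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title[A variational principle for the multiplicity]{A variational principle
for the multiplicity of subshifts with linear growth complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the topological multiplicity of a subshift with linear growth
complexity is the supremum of the spectral multiplicities of its invariant
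measures. For an aperiodic subshift with $\liminf p_X(n)/n<k+1$, we also prove
that the multiplicities of the ergodic measures add up to at most $k$. The two
bounds $2k$ of Burguet and Shi are thus replaced by the optimal bound $k$. After
deducing that the Thue-Morse subshift is topologically simple, we build subshifts
with zero entropy for which the variational principle fails.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $U$ be an invertible isometry of a real Banach space $B$. For a finite family
$F$ in $B$, write $V_F$ for the closed span of the vectors $U^nf$, $f\in F$,
$n\in\Z$. The \emph{multiplicity} $\M(U)$ is the least size of a family with
$V_F=B$, and is infinite if there is no such family.

A homeomorphism $T$ of a compact metric space $X$ gives several isometries of this
kind, all defined by $f\mapsto f\circ T$. On $C(X)$ one obtains the
\emph{topological multiplicity} $\M(T)$, introduced by Burguet and Shi \cite{BS}.
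The system is \emph{topologically simple} when $\M(T)=1$. For $\mu$ in the set
$\MM(X,T)$ of invariant probability measures, we denote by $\M_2(\mu)$ the
multiplicity on the whole space $L^2(\mu)$. For $\mu$ in the subset $\MM_e(X,T)$
of ergodic measures, the usual \emph{ergodic multiplicity} $\M(\mu)$ is taken on
the functions of mean zero. It agrees with $\M_2(\mu)$ unless $\mu$ is a Dirac
mass.

We are interested in two-sided subshifts $(X,T)$ with \emph{linear growth
complexity}, meaning that the number $p_X(n)$ of $n$-words satisfies
$\liminf_n p_X(n)/n<\infty$. A subshift is \emph{aperiodic} if it has no periodic
point. Boshernitzan \cite{Bos} proved that a minimal subshift with
$\liminf_n p_X(n)/n<k+1$ has at most $k$ ergodic measures. Cyr and Kra \cite{CK}
extended this bound to the nonatomic generic measures of any subshift and showed
that it is attained. Finiteness of the spectral multiplicity goes back to Oseledets
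\cite{Ose} for interval exchanges. For minimal subshifts with $p_X(n)=O(n)$ it
follows from Ferenczi's bound on the rank \cite{Fer}. The closest earlier result,
and the best we are aware of, is the main theorem of \cite{BS}: if $X$ is aperiodic
and $\liminf_np_X(n)/n\le k\in\mathbb N$, then
\begin{equation}\label{old}
\M(T)\le 2k\qquad\text{and}\qquad\sum_{\mu\in\MM_e(X,T)}\M(\mu)\le 2k.
\end{equation}

Our main result is an exact formula for $\M(T)$, together with the optimal form of
\eqref{old} (Theorem \ref{vp} and Theorem \ref{sharp}).

\begin{theomain}
Let $(X,T)$ be a subshift with $\liminf_n p_X(n)/n<k+1$ for some integer
$k\ge1$.
\begin{enumerate}
\item We have $\M(T)=\sup_{\mu\in\MM(X,T)}\M_2(\mu)$.
\item If $X$ is aperiodic, then
$$\M(T)\le\sum_{\mu\in\MM_e(X,T)}\M(\mu)\le k.$$
For every $k$, both inequalities are equalities for some minimal subshift.
\end{enumerate}
\end{theomain}

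By (1), the topological multiplicity of a uniquely ergodic subshift with linear
growth complexity depends only on the underlying measure preserving system. The
theorem settles two questions of \cite[Sections 6.4 and 7]{BS}. The Thue-Morse
subshift, for which the known bound was $3$, is topologically simple. So is every
aperiodic subshift with $\liminf_np_X(n)/n=1$, and in fact with
$\liminf_np_X(n)/n<2$. Some restriction on the complexity is needed in (1), as our
second result shows (Theorem \ref{counter}).

\begin{theomain}
For every $m$, there is a subshift with $\M(T)>m$ whose only invariant measure is
a Dirac mass.
\end{theomain}

In Section 2, we characterize the inequality $\M(U)\le m$ by the density of the
$(m+1)$-tuples satisfying a linear relation over the Wiener algebra.

In Section 3, we prove the main analytic tool (Proposition \ref{corr}). A relation
which holds approximately in quadratic mean, for a bounded number of sequences,
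can be made exact by changing the relation and making uniformly small changes to
the sequences.

In Section 4, we apply this to pieces of orbits and obtain the variational
principle. In Section 5, we distribute the branchings of the Rauzy graph among the
ergodic measures to get the bound $k$. Section 6 contains the examples.

\section{Multiplicity and linear relations}

\subsection{The Wiener algebra}
Let $\A=\ell^1(\Z,\R)$, with convolution written as a product. We denote by $1$
and $\tau$ the Dirac sequences at $0$ and at $1$, and we put
$\hat a(\theta)=\sum_ja(j)e^{ij\theta}$. A smooth function $\varphi$ on the circle
with $\varphi(-\theta)=\overline{\varphi(\theta)}$ is the transform of a rapidly
decreasing element of $\A$. By Wiener's lemma, $a$ is invertible if and only if
$\hat a$ has no zero.

For a matrix $a$ over $\A$, we let $a^*$ be the matrix whose transform is the
conjugate transpose of $\hat a$. A row $c=(c_0,\dots,c_m)$ over $\A$ is
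\emph{unimodular} if the vector $\hat c(\theta)$ never vanishes. Vectors of $\R^d$
and $\C^d$ are measured with the Euclidean norm $|\cdot|$.

An invertible isometry $U$ of $B$ makes $B$ an $\A$-module, by
$$a\cdot f=\sum_ja(j)U^{-j}f,$$
and the spaces $V_F$ are submodules. Tuples of vectors are regarded as columns, so
that $c\cdot F=\sum_ic_i\cdot f_i$ for $F=(f_0,\dots,f_m)$.

On a Hilbert space, $\M(U)$ is the maximal spectral multiplicity of the
complexification of $U$. Indeed, if a tuple $G'+iG''$ spans almost every fibre of
the spectral representation, then so does $G'+tG''$ for almost every real $t$,
because minors are polynomials in $t$. In particular the multiplicity of an
orthogonal sum is the maximum of the multiplicities when the spectral types are
mutually singular.

\subsection{A criterion}
The equivalence of (1) and (2) below is the Banach version of Baxter's lemma
\cite{Bax} given in \cite[Section 4]{BS}. We adapt the Baire argument used there
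in order to add (3).

\begin{lem}\label{crit}
Let $U$ be an invertible isometry of a separable Banach space $B$ and let
$m\ge1$. The following are equivalent.
\begin{enumerate}
\item $\M(U)\le m$.
\item For any $\epsilon>0$, any finite subset of $B$ lies within distance
$\epsilon$ of $V_G$ for some $G\in B^m$.
\item The tuples $F$ with $c\cdot F=0$ for some unimodular row $c$ are dense in
$B^{m+1}$.
\end{enumerate}
In (3) one may require $c$ to be finitely supported and $c_0$ to be invertible.
\end{lem}

\begin{proof}
For a finitely supported $a$ and $r>0$, put $a_r(j)=r^ja(j)$. The map
$a\mapsto a_r$ is a ring homomorphism, and $a_r\to a$ as $r\to1$. If $a\ne0$, then
$a_r$ is invertible for all but finitely many $r$, since a nonzero Laurent
polynomial has finitely many roots. In particular invertible elements are dense in
$\A$.

Clearly (1) implies (2). Assume (2). Any $F\in B^{m+1}$ can be approximated by a
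tuple $Q\cdot G$, where $G\in B^m$ and $Q$ is an $(m+1)\times m$ matrix with
finitely supported entries. Let $q$ be the first row of $Q$ and $Q'$ the remaining
square block. Adding a small multiple of the identity to $Q'$, we get
$\det Q'\neq0$. Replacing then $Q$ by $Q_r$ with $r$ close to $1$, we make
$\det Q'$ invertible. The row $c=(\det Q',-q\operatorname{adj}Q')$ satisfies
$cQ=0$. This gives (3) with the additional requirements.

Assume (3), and let $c\cdot F=0$ with $c$ unimodular. The column
$e=c^*(cc^*)^{-1}$ satisfies $ce=1$. Let $c'$ be a row close to $c$ with $c_0'$
invertible, and put
$$F'=F-e(c'e)^{-1}\cdot(c'\cdot F).$$
Then $c'\cdot F'=0$, so that $f'_0\in V_{(f'_1,\dots,f'_m)}$. Moreover $F'\to F$ as
$c'\to c$. It follows that for any $g\in B$ and $\epsilon>0$, the open set
$\{G\in B^m:\operatorname{dist}(g,V_G)<\epsilon\}$ is dense. We obtain (1) from
Baire's theorem, letting $g$ range over a countable dense set and $\epsilon$ over
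the positive rationals.
\end{proof}

\section{Correction of approximate relations}

In this section $N$ is a positive integer, and \emph{no constant depends on $N$}.
Let $\rho(j)=1+j^2/N^2$. For a scalar or vector valued sequence $A$ on $\Z$, we put
$$\tn{A}_p=\Big(\frac1N\sum_j|\rho(j)A(j)|^p\Big)^{1/p},\qquad
\tn{A}_\infty=\sup_j|\rho(j)A(j)|.$$
Sequences with $\tn A_2<\infty$ are summable, so we may view them as columns over
$\A$. For a scalar, row or column $a$ with a $C^2$ transform, we put
$$[a]=\max_{0\le l\le2}N^{-l}\sup_\theta|\hat a^{(l)}(\theta)|.$$

\begin{prop}\label{corr}
For any $d\ge2$, $K\ge1$ and $\epsilon>0$, there is $\delta>0$ such that the
following holds for every $N$. Let $b,c\in\A^d$ be rows with
$$cc^*=bb^*=1,\qquad cb^*=0,\qquad [b]\le1,\qquad [c]\le1.$$
Let $A_1,\dots,A_K:\Z\to\R^d$ satisfy $\tn{A_i}_2\le2$ and
$\tn{cA_i}_2\le\delta$. Then there are a unimodular row $c'$ and sequences
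$W_i:\Z\to\R^d$ such that
$$\tn{W_i}_\infty\le\epsilon\quad\text{and}\quad c'(A_i+W_i)=0,
\qquad 1\le i\le K.$$
\end{prop}

It is essential that $\delta$ does not depend on $b$ and $c$. The proof follows the
pattern of de Leeuw, Kahane and Katznelson \cite{LKK}: choose random signs,
truncate, and iterate on the remainder. Here the relation itself is modified at
each step.

\subsection{A random multiplier}
The transform of $\rho A$ is $\hat A-N^{-2}\hat A''$, and
$$\tn A_2^2=\frac1N\int\big(|\hat A|^2+2N^{-2}|\hat A'|^2+N^{-4}|\hat A''|^2\big)
\frac{d\theta}{2\pi}.$$
By the Leibniz rule we get
\begin{equation}\label{leib}
\tn{aA}_2^2\le \frac{C[a]^2}N\int_{\operatorname{supp}\hat a}
\big(|\hat A|^2+N^{-2}|\hat A'|^2+N^{-4}|\hat A''|^2\big)\frac{d\theta}{2\pi}
\le C[a]^2\tn A_2^2.
\end{equation}

The gain of integrability in the next lemma is the one known for the Wiener
randomization (see \cite{BOP}). To get a multiplier of modulus one, we alternate
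real and imaginary coefficients, as is done for Wilson bases \cite{DJJ}.

\begin{lem}\label{random}
There is a random element $\xi$ of $\A$, taking finitely many values, such that
$\xi\xi^*=1$, $[\xi]\le C$ and, for any scalar sequence $A$,
$$\E\tn{\xi A}_8^8+\E\tn{\xi^*A}_8^8\le C\tn A_2^8.$$
The constant $C$ is absolute.
\end{lem}

\begin{proof}
Fix a smooth even real function $\psi$, with support in $(-1,1)$, such that
$\sum_{l\in\Z}\psi(t-l)^2=1$. For $l\in\Z/4N\Z$, let $\psi_l$ be the
$2\pi$-periodization of $\theta\mapsto\psi(2N\theta/\pi-l)$. Note that
$\psi_l(-\theta)=\psi_{-l}(\theta)$. We define $\phi_0,\dots,\phi_{2N}\in\A$ by
$$\hat\phi_l=\begin{cases}
\psi_l&\text{if }l\in\{0,2N\},\\
\psi_l+\psi_{-l}&\text{if $0<l<2N$ is even},\\
i(\psi_l-\psi_{-l})&\text{if $0<l<2N$ is odd}.
\end{cases}$$
Let $\xi=\sum_l\omega_l\phi_l$, where the $\omega_l$ are independent uniform signs.
At any point at most two of the $\psi_l$ are nonzero, and their indices are
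consecutive. In $\hat\xi$, one of them has coefficient $\pm1$ and the other $\pm i$.
Hence $|\hat\xi|^2=\sum_l\psi_l^2=1$. Clearly $[\phi_l]\le C$ and $[\xi]\le C$.

The supports of the $\hat\phi_l$ overlap at most twice, so \eqref{leib} gives
$\sum_l\tn{\phi_lA}_2^2\le C\tn A_2^2$. Let $B_l(j)=\rho(j)(\phi_lA)(j)$. The
transform of $B_l$ is supported on a set of normalized measure at most $1/N$. By
the Cauchy-Schwarz inequality,
$$\sup_j|B_l(j)|^2\le\frac1N\sum_j|B_l(j)|^2=\tn{\phi_lA}_2^2 .$$
Thus $S(j)=\sum_lB_l(j)^2$ satisfies both $\sup_jS(j)\le C\tn A_2^2$ and
$\frac1N\sum_jS(j)\le C\tn A_2^2$. Khintchine's inequality now yields
$$\E\tn{\xi A}_8^8=\frac1N\sum_j\E\Big|\sum_l\omega_lB_l(j)\Big|^8
\le\frac CN\sum_jS(j)^4\le C\tn A_2^8.$$
The same argument applies to $\xi^*=\sum_l\omega_l\phi_l^*$.
\end{proof}

\subsection{The iteration}

\begin{proof}[Proof of Proposition \ref{corr}]
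Below $C$ depends only on $d$ and $K$. Let $\eta>0$ be small in terms of $d,K$ and
$\epsilon$, and put $\delta=\eta^2$ and $\eta_t=2^{-t}\eta$. Starting from $s_0=0$
and $W_{i,0}=0$, we build $s_t\in\A$ and sequences $W_{i,t}$ such that
$D_{i,t}:=(c+s_tb)(A_i+W_{i,t})$ satisfies
\begin{equation}\label{defect}
\tn{D_{i,t}}_2\le\eta_t^2,
\end{equation}
and such that
\begin{equation}\label{incr}
[s_{t+1}-s_t]\le C\eta_t,\quad \tn{W_{i,t+1}-W_{i,t}}_2\le C\eta_t,\quad
\tn{W_{i,t+1}-W_{i,t}}_\infty\le\eta_t^{1/3}.
\end{equation}

Suppose the construction is done up to time $t$. As $\eta$ is small, summing
\eqref{incr} gives $[s_t]\le1$ and $\tn{W_{i,t}}_2\le1$. Put
$$Y_i=-\eta_t\,c^*b\,(A_i+W_{i,t}),\qquad
Y'_i=-\eta_t^{-1}(b^*-s_tc^*)D_{i,t}.$$
By \eqref{leib} and \eqref{defect}, we have $\tn{Y_i}_2+\tn{Y_i'}_2\le C\eta_t$.
Apply Lemma \ref{random} to the $2Kd$ coordinates of these sequences and add the
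expectations. We find one value of $\xi$ for which all the sequences
$Z_i=\xi Y_i+\xi^*Y'_i$ satisfy $\tn{Z_i}_8\le C\eta_t$. By \eqref{leib} we also
have $\tn{Z_i}_2\le C\eta_t$.

Let $s_{t+1}=s_t+\eta_t\xi$ and $\tilde c=c+s_{t+1}b$. The orthogonality relations
give $\tilde cc^*=1$ and $\tilde c(b^*-s_tc^*)=\eta_t\xi$. Since $\xi\xi^*=1$, we
get
$$\tilde cZ_i=-\eta_t\xi b(A_i+W_{i,t})-D_{i,t}=-\tilde c(A_i+W_{i,t}).$$
Write $Z_i=Z_i'+Z_i''$, where $Z_i'$ is the restriction of $Z_i$ to the set where
$\rho|Z_i|\le\eta_t^{1/3}$, and put $W_{i,t+1}=W_{i,t}+Z'_i$. Then \eqref{incr}
holds. Moreover $D_{i,t+1}=-\tilde cZ_i''$ and
$$\tn{Z_i''}_2^2\le\eta_t^{-2}\tn{Z_i}_8^8\le C\eta_t^6.$$
Therefore $\tn{D_{i,t+1}}_2\le C\eta_t^3\le\eta_{t+1}^2$, which completes the
induction.

By \eqref{incr}, $\hat s_t$ converges in $C^2$, hence $s_t$ converges in $\A$ to
some $s$. Similarly $W_{i,t}$ converges in $\ell^1$ to some $W_i$, with
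$\tn{W_i}_\infty\le\sum_t\eta_t^{1/3}\le5\eta^{1/3}\le\epsilon$. The row $c'=c+sb$
is unimodular because $c'c^*=1$, and $c'(A_i+W_i)=0$ by \eqref{defect}.
\end{proof}

\section{The variational principle}

\begin{thm}\label{vp}
For any subshift $(X,T)$ with linear growth complexity,
$$\M(T)=\sup_{\mu\in\MM(X,T)}\M_2(\mu).$$
If there are finitely many ergodic measures, the supremum is attained at their
average.
\end{thm}

\subsection{Rauzy graphs}
Let $\LL_n$ be the set of $n$-words of $X$. For a word $w$, let $[w]$ be the set of
$x\in X$ which read $w$ from position $0$. We write $\chi_E$ for the indicator
function of a set $E$, and $v_j(x)=x_j\cdots x_{j+n-1}$ when $n$ is fixed.

The \emph{Rauzy graph} $\Gamma_n$ has vertex set $\LL_n$. Each word of $\LL_{n+1}$
is an edge from its prefix to its suffix. The out-degrees $\deg^+$ and in-degrees
$\deg^-$ are positive, and
\begin{equation}\label{deg}
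\sum_{v\in\LL_n}(\deg^+v-1)=\sum_{v\in\LL_n}(\deg^-v-1)=p_X(n+1)-p_X(n).
\end{equation}

Fix an integer $k\ge1$ with $\liminf_np_X(n)/n<k+1$. The next two lemmas are
essentially due to Boshernitzan \cite{Bos}.

\begin{lem}\label{scales}
The set $\NN=\{n:\ p_X(n)\le(k+1)n,\ p_X(n+1)-p_X(n)\le k\}$ is infinite.
\end{lem}

\begin{proof}
The sequence $u_n=p_X(n)-(k+1)n$ is not bounded below. Hence there are infinitely
many $n$ with $u_{n+1}<u_n$ and $u_{n+1}\le-(k+1)$. All of them lie in $\NN$.
\end{proof}

\begin{lem}\label{cover}
Assume that $X$ has finitely many periodic orbits. There is an integer $C_0$ such
that, for each $n\in\NN$, some set $\mathcal Y_n\subset X$ with at most $C_0$
elements has the following property: every $n$-word occurs in
$y_0\cdots y_{C_0n-1}$ for some $y\in\mathcal Y_n$.
\end{lem}

\begin{proof}
Let $S$ be the set of vertices of $\Gamma_n$ with $\deg^+\ge2$ or $\deg^-\ge2$. By
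\eqref{deg}, $\sharp S\le2k$ and at most $3k$ edges start in $S$. We form
$\mathcal Y_n$ by taking one point of $[e]$ for each such edge $e$, and one point of
each periodic orbit.

Let $v\in\LL_n$ and $x\in[v]$. Suppose that $v_{-j}(x)\in S$ for some
$0\le j\le p_X(n)$, and take the least such $j$. After its first edge $e$, the path
from $v_{-j}(x)$ to $v$ is forced. So $v$ occurs at position $j$ in every point of
$[e]$. If there is no such $j$, two of the vertices $v_{-j}(x)$,
$0\le j\le p_X(n)$, coincide. Then $v$ lies on a cycle of vertices of out-degree
one, and so it occurs in a periodic point of period at most $p_X(n)$. In both cases
$v$ occurs in some $y\in\mathcal Y_n$ at a position in $[0,(k+1)n]$.
\end{proof}

\subsection{From quadratic to uniform approximation}

\begin{proof}[Proof of Theorem \ref{vp}]
Since $C(X)$ is dense in $L^2(\mu)$, we have $\M_2(\mu)\le\M(T)$ for every $\mu$.
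If $\mu$ is the average of $q$ distinct ergodic measures, then $\M_2(\mu)\ge q$, as
one sees by projecting a generating family onto the invariant functions. So both
sides are infinite when there are infinitely many ergodic measures.

Assume now that there are $q<\infty$ of them, so that Lemma \ref{cover} applies.
Let $\mu$ be their average. We may suppose that $m=\M_2(\mu)$ is finite, and we
must show $\M(T)\le m$. Put $d=m+1$. By Lemma \ref{crit}, it is enough to
approximate uniformly any locally constant $F:X\to\R^d$ by a continuous $G$ which is
annihilated by a unimodular row. After scaling and composing with a power of $T$,
we may assume that $|F|\le1$ and that $F(x)$ depends only on $x_0,\dots,x_{r-1}$.

Fix $\epsilon>0$ and an integer $L\ge1/\epsilon$. Let $K=2C_0^2L$, and let $\delta$
be given by Proposition \ref{corr} for $d,K,\epsilon$.

\medskip\noindent\emph{Step 1. A relation in $L^2(\mu)$.}
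By Lemma \ref{crit} applied to $L^2(\mu)$, there is $\tilde F\in L^2(\mu)^d$ with
$\|F-\tilde F\|_{L^2(\mu)}<\delta/(4\sqrt q)$ which is annihilated by a finitely
supported row with invertible first entry. Dividing the transform of this row by
its Euclidean norm, we obtain a row $c$ with smooth transform such that $cc^*=1$,
$c\cdot\tilde F=0$ and $c_0$ is invertible. Define $b$ by
$$\hat b=\big(|\hat c_0|^2+|\hat c_1|^2\big)^{-1/2}
\big(-\overline{\hat c_1},\overline{\hat c_0},0,\dots,0\big).$$
Then $bb^*=1$ and $cb^*=0$. For all large $N$ we have $[b]\le1$ and $[c]\le1$.

As $cc^*=1$, the operator $c:L^2(\mu)^d\to L^2(\mu)$ has norm one. Thus the
continuous function $c\cdot F$ satisfies
$\|c\cdot F\|_{L^2(\mu)}<\delta/(4\sqrt q)$. Every invariant measure $\nu$
satisfies $\nu\le q\mu$, hence $\int|c\cdot F|^2d\nu<\delta^2/16$. Limits of
empirical measures being invariant, it follows that for all large $N$
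\begin{equation}\label{unif}
\sup_{z\in X}\frac1N\sum_{j=0}^{N-1}|(c\cdot F)(T^jz)|^2\le\frac{\delta^2}{16}.
\end{equation}

\medskip\noindent\emph{Step 2. Correcting finitely many pieces of orbits.}
Let $I=[0,N)$. For $z\in X$ put $A^z(j)=\chi_I(j)F(T^jz)$. Since $\rho\le2$ on $I$,
we have $\tn{A^z}_2\le2$. Moreover
$$(cA^z)(j)=\chi_I(j)(c\cdot F)(T^jz)
+\sum_lc(l)F(T^{j-l}z)\big(\chi_I(j-l)-\chi_I(j)\big).$$
By \eqref{unif}, the first term has norm $\tn\cdot_2$ at most $\delta/2$. The $l$-th
term of the sum is supported on at most $2|l|$ points of $[-|l|,N+|l|]$, where
$\rho\le2(1+|l|)^2$. So the norm of the sum is at most
$$\sum_l2(1+|l|)^2|c(l)|\sqrt{2|l|/N}=O(N^{-1/2}).$$
Hence $\tn{cA^z}_2\le\delta$ for all $z$, once $N$ is large.

Take $n\in\NN$ so large that $N=\lfloor n/L\rfloor\ge1$ meets the above
requirements and that $M:=n-r+1\ge n/2$. Let $A_1,\dots,A_K$ list, possibly with
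repetitions, the sequences $A^z$ for
$$z=T^{lN}y,\qquad y\in\mathcal Y_n,\quad0\le l<2C_0L.$$
Note that $2C_0LN\ge C_0n$. Proposition \ref{corr} gives a unimodular row $c'$ and
sequences $W_i$ with $c'(A_i+W_i)=0$ and $|W_i|\le\epsilon/\rho$.

\medskip\noindent\emph{Step 3. Gluing.}
For $u\in\LL_n$, put $F_u(j)=\chi_{[0,M)}(j)F(T^jx)$ with $x\in[u]$. This does not
depend on the choice of $x$. Since
$(F_u\cdot\chi_{[u]})(x)=\sum_jF_u(j)\chi_{[u]}(T^{-j}x)$, we have
$$F=\frac1M\sum_{u\in\LL_n}F_u\cdot\chi_{[u]}.$$
Choose an occurrence of $u$ as in Lemma \ref{cover} and cut it at the multiples of
$N$. This gives
$$F_u=E_u+\sum_{t\in P_u}\tau^tA_{i(u,t)},$$
where the intervals $[t,t+N)$, $t\in P_u$, are disjoint and contained in $[0,M)$,
and where $|E_u|\le\chi_{[0,N)\cup[M-N,M)}$. We define
$$G_u=\sum_{t\in P_u}\tau^t\big(A_{i(u,t)}+W_{i(u,t)}\big),\qquad
G=\frac1M\sum_{u\in\LL_n}G_u\cdot\chi_{[u]}.$$
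Each $G_u$ is summable and $c'G_u=0$. Therefore $G$ is continuous and
$c'\cdot G=0$.

It remains to estimate $G-F$. For $t\le t'<t+N$ we have $\rho(j-t')\le3\rho(j-t)$.
Averaging over $t'$ and using the disjointness of the intervals, we get
$$|G_u(j)-F_u(j)|\le\chi_{[0,N)\cup[M-N,M)}(j)
+\frac{3\epsilon}N\sum_{t'=0}^{M-1}\frac1{\rho(j-t')}.$$
The right-hand side does not depend on $u$. The cylinders $[u]$ partition $X$, and
$\sum_j1/\rho(j)\le(1+\pi)N$. Consequently
$$\|G-F\|_\infty\le\frac1M\sum_j\max_u|G_u(j)-F_u(j)|
\le\frac{2N}M+3(1+\pi)\epsilon\le17\epsilon.$$
As $\epsilon$ is arbitrary, the proof is complete.
\end{proof}

Minimal subshifts with linear growth complexity have finite topological rank
\cite{DDMP}. The proof above uses a bounded number of pieces of orbits of the
\emph{same} length, and we do not know whether this is necessary.

\begin{ques}
Does the variational principle hold for all minimal Cantor systems of finite
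topological rank?
\end{ques}

\section{The optimal bound}

\begin{thm}\label{sharp}
Let $X$ be an aperiodic subshift with $\liminf_np_X(n)/n<k+1$, where $k\ge1$ is an
integer. Then
$$\M(T)\le\sum_{\mu\in\MM_e(X,T)}\M(\mu)\le k.$$
\end{thm}

The proof of \eqref{old} in \cite{BS} takes as generators all the edges leaving a
vertex of out-degree at least two. We discard one edge at each such vertex. As in
\cite{Bos,CK,BS}, words are assigned to measures according to their statistics.

\subsection{Generators for one ergodic measure}

\begin{lem}\label{one}
Let $X$ be as in Theorem \ref{sharp} and let $\mu$ be ergodic. For $n$ in an
infinite subset of $\NN$, let $H_n\subset\LL_n$ and
$$\Omega_n=\{x\in X:\ v_j(x)\in H_n\text{ for all }|j|\le(k+2)n\}.$$
Assume that $\mu(\Omega_n)\to1$ and that $\sum_{v\in H_n}(\deg^+v-1)\le m$ for all
these $n$. Then $1\le\M(\mu)\le m$.
\end{lem}

\begin{proof}
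The measure $\mu$ is nonatomic, so $\M(\mu)=\M_2(\mu)\ge1$. We also have $m\ge1$.
Otherwise the path of a point of $\Omega_n$ would enter a cycle of vertices of
out-degree one, and $X$ would contain a periodic point.

Replacing $X$ by the support of $\mu$ increases neither the degrees nor $p_X(n)$.
So we may assume that $\mu$ has full support. By ergodicity $\Gamma_n$ is then
strongly connected.

For each $v\in H_n$ we will choose a successor $\varphi(v)$ in $\Gamma_n$. We let
$D$ be the set of edges from some $v\in H_n$ to a vertex other than $\varphi(v)$,
so that $\sharp D\le m$. Locally constant functions are dense in $L^2(\mu)$. Up to
composition with a power of $T$, each of them can be written for all large $n$ as
$f=g\circ v_0$, with $g:\LL_n\to\R$ and $|g|\le\|f\|_\infty$.

\medskip\noindent\emph{Case 1. $H_n=\LL_n$ for infinitely many $n$.}
For such $n$, choose $\varphi$ arbitrarily. Let $\mathcal E\subset L^2(\mu)$ be the
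closed span of the functions fixed by some positive power of $U$. Let
$V=V_{\{\chi_{[e]}:e\in D\}}$, and let $P$ be the orthogonal projection onto
$(\mathcal E+V)^\perp$. It commutes with $U$. For every $g$, the function
$g\circ v_1-g\circ\varphi\circ v_0$ is a linear combination of the $\chi_{[e]}$,
$e\in D$. Hence $UP(g\circ v_0)=P(g\circ\varphi\circ v_0)$, and by induction
$$U^lP(g\circ v_0)=P(g\circ\varphi^l\circ v_0),\qquad l\ge0.$$
Two iterates of $\varphi$ coincide, since $\LL_n$ is finite. Thus $P(g\circ v_0)$
is fixed by a positive power of $U$. Being orthogonal to $\mathcal E$, it vanishes.

So $g\circ v_0\in\overline{\mathcal E+V}$ for every $g$. Projecting onto
$\mathcal E^\perp$ and using Lemma \ref{crit}(2), we find that the multiplicity on
$\mathcal E^\perp$ is at most $m$. On $\mathcal E$ the spectrum is simple, by
ergodicity, and is carried by the roots of unity. These form a null set for the
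spectral type of $\mathcal E^\perp$. Therefore $\M_2(\mu)\le\max(1,m)=m$.

\medskip\noindent\emph{Case 2. $H_n\ne\LL_n$ for all large $n$.}
Choose $\varphi(v)$ to be the next vertex on a shortest path from $v$ to
$\LL_n\setminus H_n$. Every orbit of $\varphi$ leaves $H_n$ within
$p_X(n)\le(k+1)n$ steps. Given $f=g\circ v_0$, we may therefore define $a_v\in\A$
by
$$a_v=0\ \text{ if }v\notin H_n,\qquad
a_v=g(v)+\tau a_{\varphi(v)}\ \text{ if }v\in H_n.$$
These sequences are supported in $[0,(k+1)n)$ and bounded by $\|f\|_\infty$. For an
edge $e$ from $v\in H_n$ to $w$, put $b_e=\tau(a_w-a_{\varphi(v)})$. This is zero
unless $e\in D$.

Call a \emph{run} of $x$ a maximal interval of times $t$ with $v_t=v_t(x)\in H_n$.
By ergodicity all runs are finite for almost every $x$. Let $e_t$ be the edge from
$v_t$ to $v_{t+1}$. For $t$ in a run,
$$g(v_t)\tau^t=\tau^ta_{v_t}-\tau^{t+1}a_{v_{t+1}}+\tau^tb_{e_t}.$$
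Summing over a run $[t_0,t_1]$ and using $a_{v_{t_1+1}}=0$, we get
\begin{equation}\label{tel}
\sum_{t=t_0}^{t_1}g(v_t)\tau^t
=\tau^{t_0}a_{v_{t_0}}+\sum_{t=t_0}^{t_1}\tau^tb_{e_t}.
\end{equation}
Say that a run is \emph{long} if it has at least $n$ elements. Let $Y$ be the set
of $x$ for which $0$ belongs to a long run, and $Y_0$ the set of $x$ for which $0$
is the first element of a long run. Evaluate \eqref{tel} at $0$ and sum over the
long runs. We obtain, almost everywhere,
$$\chi_Yf=R+\sum_{e\in D}b_e\cdot\chi_{Y\cap[e]},\qquad
R(x)=\sum_{0\le j<(k+1)n}a_{v_{-j}(x)}(j)\,\chi_{Y_0}(T^{-j}x).$$
Distinct long runs begin more than $n$ apart, so $|R|\le(k+1)\|f\|_\infty$. On
$\Omega_n$ we have $R=0$ and $\chi_Y=1$. It follows that
$$\Big\|f-\sum_{e\in D}b_e\cdot\chi_{Y\cap[e]}\Big\|_{L^2(\mu)}
\le(k+2)\|f\|_\infty\big(1-\mu(\Omega_n)\big)^{1/2}\longrightarrow0.$$
The functions $\chi_{Y\cap[e]}$, $e\in D$, do not depend on $f$, and there are at
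most $m$ of them. We conclude by Lemma \ref{crit}(2).
\end{proof}

\subsection{Summing over the ergodic measures}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $\mu_1,\dots,\mu_q$ be distinct ergodic measures. Choose $r$ and $\alpha>0$ such
that any two of them differ by more than $2\alpha$ on some cylinder of length $r$.
For $n\ge r$, let $H_n^i$ be the set of $n$-words in which each $w\in\LL_r$ occurs
with frequency within $\alpha$ of $\mu_i([w])$. The sets $H^1_n,\dots,H^q_n$ are
disjoint. By \eqref{deg}, the integers
$$m_i=\sum_{v\in H_n^i}(\deg^+v-1)$$
add up to at most $k$ when $n\in\NN$. Along an infinite subset of $\NN$, they do
not depend on $n$.

By the ergodic theorem for $T$ and $T^{-1}$, for $\mu_i$-almost every $x$ we have
$$\sum_{j\le t<j'}\big(\chi_{[w]}(T^tx)-\mu_i([w])\big)=o(n)$$
uniformly in $-(k+3)n\le j\le j'\le(k+3)n$. So the set $\Omega_n$ associated with
$H^i_n$ has $\mu_i$-measure tending to $1$. Lemma \ref{one} gives
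$q\le\sum_i\M(\mu_i)\le\sum_im_i\le k$.

In particular there are finitely many ergodic measures, and we may take
$\mu_1,\dots,\mu_q$ to be all of them. For their average $\mu$, the space
$L^2(\mu)$ is the orthogonal sum of the $L^2(\mu_i)$. By Theorem \ref{vp},
$$\M(T)=\M_2(\mu)\le\sum_i\M_2(\mu_i)=\sum_i\M(\mu_i).\qedhere$$
\end{proof}

\begin{rem}
For every $k\ge2$, Cyr and Kra \cite{CK} built a minimal subshift with
$\liminf_np_X(n)/n=k$ and exactly $k$ ergodic measures. For $k=1$, any Sturmian
subshift has these properties. Since $\M(T)\ge\sharp\MM_e(X,T)$, both inequalities
of Theorem \ref{sharp} are equalities in these examples.
\end{rem}

\begin{ques}
For $k\ge2$, is the bound $k$ attained by a uniquely ergodic subshift?
\end{ques}

\section{Examples}

\subsection{Substitution subshifts}
The subshift of a primitive substitution is uniquely ergodic and satisfies
$p_X(n)=O(n)$, see \cite{Q2}. The invariant measure of the Thue-Morse subshift has
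simple spectrum \cite{dJ}. That of the Rudin-Shapiro subshift has maximal spectral
multiplicity two \cite{Q1,Q2}. Theorem \ref{vp} therefore gives the following.

\begin{cor}
For an aperiodic primitive substitution subshift with invariant measure $\mu$, we
have $\M(T)=\M(\mu)$. In particular $\M(T)=1$ for the Thue-Morse subshift and
$\M(T)=2$ for the Rudin-Shapiro subshift.
\end{cor}

\subsection{Failure of the variational principle}
The subshifts below have zero entropy and satisfy $\sup_\mu\M_2(\mu)=1$. The
obstruction comes from a variant of the classical Riesz products: any multiplier is
almost constant on the spectrum of a product which is concentrated on a sparse set.

\begin{thm}\label{counter}
For every $m\ge1$, there is a subshift with $\M(T)>m$ whose only invariant measure
is the Dirac mass at a fixed point.
\end{thm}

\begin{proof}
Let $d=m+1$ and $\kappa=1/(13\sqrt d)$. For a prime $q$, let
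$$\beta_q=\frac1q\sum_{n=0}^{q-1}|1+e^{2\pi in/q}|\ge1.$$
The function $|1+e^{i\theta}|$ is not constant. By the strict Cauchy-Schwarz
inequality and convergence of Riemann sums, there is $\gamma<1$ such that, for all
large $q$,
\begin{equation}\label{hell}
\frac1q\sum_{n=0}^{q-1}\big(|1+e^{2\pi in/q}|/\beta_q\big)^{1/2}\le\gamma.
\end{equation}
We choose inductively odd primes $q_1<q_2<\cdots$ satisfying \eqref{hell}, and we
put $Q_0=1$ and $Q_j=q_1\cdots q_j$. We require that $q_j\ge\gamma^{-j}$. We also
take $q_j$ so large that, among any $q_j$ maps from a set of $Q_{j-1}$ elements to
the unit sphere of $\C^d$, two are uniformly within $\kappa4^{-j}$ of each other.
Fix $j_0\ge1$ with $\sum_{j\ge j_0}\gamma^j\le1/2$.

The alphabet is $\{0,\pm e_0,\dots,\pm e_m\}$, where $(e_i)$ is the standard basis
of $\R^d$. Let $X$ consist of the sequences having, for each $j\ge j_0$, at most
$\gamma^jQ_j$ nonzero letters in every window of length $Q_j$. Every invariant
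measure gives mass at most $\gamma^j$ to $\{x_0\ne0\}$, for all $j\geq j_0$. So it
is the Dirac mass at the zero sequence.

Suppose that $\M(T)\le m$. By Lemma \ref{crit}, there are $G\in C(X)^d$ with
$|G(x)-x_0|\le\kappa$ for all $x$, and a finitely supported unimodular row
annihilating $G$. Normalizing this row, we get $c\cdot G=0$ with $\hat c$ smooth and
$|\hat c|=1$. Note that $|G|\le2$.

Let $J\ge j_0$ be large and let $\Theta_j$ be the subgroup of order $q_j$ of
$\R/2\pi\Z$. By descending induction on $j=J,\dots,1$, the choice of $q_j$ provides
distinct $\theta_j^0,\theta_j^1\in\Theta_j$ such that
\begin{equation}\label{pig}
\Big|\hat c\Big(\theta+\theta_j^1+\sum_{l=j+1}^J\theta_l^0\Big)
-\hat c\Big(\theta+\theta_j^0+\sum_{l=j+1}^J\theta_l^0\Big)\Big|\le\kappa4^{-j}
\end{equation}
for all $\theta\in\Theta_1+\dots+\Theta_{j-1}$. Put
$$a_j(n)=\beta_{q_j}^{-1}\big(e^{in\theta_j^0}+e^{in\theta_j^1}\big),\qquad
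a(n)=\prod_{j=1}^Ja_j(n),\qquad P_j(n)=\prod_{l=1}^j|a_l(n)|.$$
We write $\E$ for the average over $n\in I=[0,Q_J)$. By the Chinese remainder
theorem the $|a_j|$ are independent. They satisfy $\E|a_j|=1$ and
$\E|a_j|^{1/2}\le\gamma$. Let
$$S=\{n\in I:\ P_j(n)\ge1\text{ for all }j_0\le j\le J\}.$$
For $j\le J$, the set $\{P_j\ge1\}$ is $Q_j$-periodic, with density at most
$\E P_j^{1/2}\le\gamma^j$. For $j>J$ we have $\sharp S\le Q_J\le\gamma^jQ_j$. Hence
every sequence of letters supported in $S$ belongs to $X$. Moreover
$\E(|a|\chi_{\{P_j<1\}})=\E(P_j\chi_{\{P_j<1\}})\le\gamma^j$, so that
\begin{equation}\label{mass}
\E(|a|\chi_S)\ge1/2.
\end{equation}

For $\omega\in\{0,1\}^J$ let $\theta_\omega=\sum_j\theta_j^{\omega_j}$, and put
$\lambda=\hat c(\theta_{(0,\dots,0)})$. Consider the row
$$\tilde a(n):=\sum_lc(l)a(n+l)
=\prod_j\beta_{q_j}^{-1}\sum_\omega\hat c(\theta_\omega)e^{in\theta_\omega}.$$
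Telescoping and using \eqref{pig}, we can write
$\hat c(\theta_\omega)-\lambda=\sum_j\Delta_j(\omega_1,\dots,\omega_j)$ with
$|\Delta_j|\le\kappa4^{-j}$. Therefore
$|\tilde a-a\lambda|\le\sum_j\kappa2^{-j}\prod_{l>j}|a_l|$, and
$\E|\tilde a-a\lambda|\le\kappa$.

For any $x\in X$ we have
$$0=\sum_{n\in I}a(n)(c\cdot G)(T^nx)
=\sum_{n\in\Z}\sum_l\chi_I(n+l)a(n+l)\,c(l)G(T^nx).$$
Replacing $\chi_I(n+l)$ by $\chi_I(n)$ changes the last sum by at most
$2^{J+2}\sum_l|l||c(l)|$. This is $o(Q_J)$ as $J\to\infty$, because $Q_J\ge3^J$.
Thus $\E\big(\tilde a(n)G(T^nx)\big)=o(1)$ uniformly in $x$, and consequently
\begin{equation}\label{small}
\big|\E\big(a(n)\lambda x_n\big)\big|\le3\kappa+o(1).
\end{equation}
Now choose a coordinate $i$ with $|\lambda_i|\ge d^{-1/2}$. By \eqref{mass}, the
real or the imaginary part $h$ of $a$ satisfies $\E(|h|\chi_S)\ge1/4$. Define
$x\in X$ by $x_n=\operatorname{sign}(h(n))e_i$ for $n\in S$ and $x_n=0$ otherwise.
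The left-hand side of \eqref{small} is then at least $1/(4\sqrt d)>3\kappa$. This is
a contradiction for large $J$.
\end{proof}

\end{document}
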